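\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\FO}{\textup{\textsf{FO}}}
\newcommand{\MSO}{\textup{\textsf{MSO}}}
\newcommand{\CC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Hyp}{\mathcal H}
\newcommand{\Lg}{\mathcal L}
\newcommand{\bigO}{\mathcal O}
\newcommand{\deff}{\coloneqq}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\risk}{risk}
\DeclareMathOperator{\Ex}{\mathbb E}

\title{Agnostic Learning of Definable Concepts\\ with Optimal Sample Size in Almost Linear Time}
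\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the learning framework of Grohe and Tur\'an, a concept is a set of $k$-tuples defined by a formula with parameters in a background structure. The known agnostic PAC-learning algorithms for such concepts are exponential in $1/\epsilon$, or polynomial with an exponent that grows with the formula. We give an algorithm that uses the optimal number $\bigO(m)$ of examples, where $m=(d+\log(1/\delta))/\epsilon^2$ and $d$ is the VC dimension. On every monadically dependent class of structures, it needs only $m^{1+o(1)}$ steps and formula evaluations.

As a consequence, $\MSO$-definable concepts of any dimension are agnostically learnable in expected time $\bigO(n)+m^{1+o(1)}$ on $n$-vertex graphs of bounded clique-width. First-order concepts are agnostically learnable in expected time $m^{1+o(1)}n^{3+o(1)}$ on every hereditary graph class on which they have bounded sample complexity. Our hypotheses have the quantifier rank of the given formula, but more parameters. We show that proper learning in time polynomial in $1/\epsilon$ is $\mathsf W[1]$-hard even on edgeless graphs.
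\end{abstract}

\section{Introduction}

The logical approach to machine learning asks for meta-theorems: a user specifies a class of concepts by a formula, and a generic algorithm learns that class. We ask how efficient such an algorithm can be when the labels of the examples may be arbitrarily noisy.

We work in the framework of Grohe and Tur\'an~\cite{GT}. We are given a finite \emph{background structure} $A$ with universe $V$ of size $n$, and a formula $\phi(\bar x;\bar y)$ with $k$ instance variables and $\ell$ parameter variables. Each $\bar w\in V^\ell$ defines a \emph{concept} $h_{\bar w}\colon V^k\to\{0,1\}$, where $h_{\bar w}(\bar v)=1$ if and only if $A\models\phi(\bar v;\bar w)$. In \emph{agnostic PAC learning}, examples $(\bar v,\lambda)$ are drawn from an unknown distribution $\D$ on $V^k\times\{0,1\}$. With probability at least $1-\delta$, the learner has to find a hypothesis $h$ with
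\[
  \err(h)\deff\Pr_{(\bar v,\lambda)\sim\D}\bigl(h(\bar v)\ne\lambda\bigr)\le\opt+\epsilon,
  \qquad\text{where }\opt\deff\min_{\bar w}\err(h_{\bar w}).
\]
The learner is \emph{proper} if $h$ is always one of the concepts.

The statistical side of this problem is settled. Let $d\ge1$ be the VC dimension of the concept class, let $\epsilon,\delta\le1/2$, and let
\[
  m\deff\left\lceil\frac{d+\ln(1/\delta)}{\epsilon^2}\right\rceil .
\]
Then $\bigO(m)$ examples suffice, and for small $\epsilon$ and $\delta$, every learner needs $\Omega(m)$ examples~\cite{SB}. The algorithmic side is far behind. Van Bergerem, Grohe, and Runde~\cite{BGRu} proved that concepts definable in monadic second-order logic ($\MSO$) are agnostically learnable in time linear in $n$ on graphs of bounded clique-width. However, their algorithm tries all subsequences of the sample, so it is exponential in $1/\epsilon^2$. Their algorithm for consistent learning is polynomial in the sample size, but with an exponent that depends on the formula, and they prove a corresponding hardness result. The algorithm of~\cite{BGRi} for first-order logic ($\FO$) on nowhere dense classes also treats $1/\epsilon$ as a parameter.

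\paragraph*{Our Contributions}
We show that the dependence on the sample size can be made almost linear, for every formula, without using more examples. The learner is allowed to return a Boolean combination of concepts. In the following theorems, the constant in the number $\bigO(m)$ of examples is absolute. The constants in the running times depend on the class, the formula, and an arbitrarily small $\gamma>0$. Graphs of clique-width at most $c$ are given by $c$-expressions of size $\bigO(n)$, as in~\cite{BGRu}.

\begin{theorem}\label{thm:mso}
On every class of labeled graphs of bounded clique-width, the concepts of every $\MSO$ formula are agnostically learnable from $\bigO(m)$ examples in expected time $\bigO(n+m^{1+\gamma})$. The hypothesis classifies a tuple in time $\bigO(\log n+m^{\gamma})$.
\end{theorem}

Up to the factor $m^\gamma$, this is the time needed to read the graph and the examples.

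\begin{example}\label{ex:boxes}
On a path, $\MSO$ can express that $x_i$ lies between $y_i$ and $y_i'$ for all $i\le k$. The concepts are the axis-parallel boxes in $\{1,\dots,n\}^k$. Minimizing the training error is a maximum-weight box problem, for which all known algorithms have an exponent that grows with $k$ (see~\cite{BDT}). Theorem~\ref{thm:mso} matches the error of the best box up to $\epsilon$ with the exponent $1+\gamma$, for every fixed $k$.
\end{example}

For first-order logic, we reach the limit of learnability on hereditary graph classes, that is, on classes closed under induced subgraphs.

\begin{theorem}\label{thm:fo}
On every monadically dependent class of graphs, the concepts of every $\FO$ formula are agnostically learnable from $\bigO(m)$ examples in expected time $\bigO(m^{1+\gamma}n^{3+\gamma})$. The hypothesis classifies a tuple in time $\bigO(n^{3+\gamma}+m^\gamma)$.
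\end{theorem}

Monadically dependent classes include all nowhere dense classes and all classes of bounded twin-width. If a hereditary class is not monadically dependent, then some $\FO$ formula has unbounded VC dimension on it~\cite{BL}, and no number of examples independent of the graph suffices. Thus, on a hereditary graph class, if all first-order concepts can be learned from boundedly many examples, then they can be learned efficiently, agnostically, and from the optimal number of examples.

Both theorems follow from our main result, which holds for relational structures of any arity. Let $\Lg$ be $\FO$ or $\MSO$. A class is \emph{monadically $\Lg$-dependent} if every $\Lg$-formula has bounded VC dimension on it, even after adding arbitrary unary relations. Our algorithm accesses the structure only by labeling single elements and by asking for a tuple that satisfies a formula. Its \emph{cost} is the number of these operations plus the number of ordinary computation steps (see Section~\ref{sec:model}).

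\begin{theorem}\label{thm:main}
There is a randomized algorithm that, for every structure and every $\Lg$-formula $\phi$, agnostically learns the concepts of $\phi$ from $\bigO(m)$ examples. On every monadically $\Lg$-dependent class, the following holds for every $\gamma>0$.
\begin{enumerate}
\item The expected cost of the algorithm is $\bigO(m^{1+\gamma})$.
\item The hypothesis classifies a tuple with $\bigO(1)$ operations on the structure and $\bigO(m^\gamma)$ further steps.
\item The hypothesis is a Boolean combination of concepts whose parameters come from a set of $\bigO(m^{1+\gamma})$ elements.
\end{enumerate}
\end{theorem}

By the last item, the hypothesis is definable by a formula of the same quantifier rank as $\phi$. We represent it by a table of weights, since that formula may be long.

The proof rests on a structure theorem (Theorem~\ref{thm:blocks}). Every box in Example~\ref{ex:boxes} is a disjoint union of few dyadic boxes, and every point lies in few dyadic boxes. We show that all formulas on monadically dependent classes behave in this way. For every set $U$ of $N$ elements, one can compute $N^{o(1)}$ partitions of $V^k$ such that each concept with parameters in $U$ is a disjoint union of parts, at most one from each partition. The learner first finds the best concept up to an error of $1/m^{o(1)}$ by exhaustive search. What remains to be learned is a signed sum of few parts, each of small probability, and a convex relaxation learns it without additional statistical cost.

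Finally, we show that no proper learner is likely to come close to these bounds. This holds for the problem \textsc{MSO-PAC-Learn} of~\cite{BGRu}, in which the learner may choose any formula of quantifier rank at most $q$ with $\ell$ parameters.

\begin{theorem}\label{thm:hard}
Unless every problem in $\mathsf W[1]$ has a randomized fpt algorithm, \textsc{MSO-PAC-Learn} cannot be solved in time $f(\ell)\cdot(n/\epsilon)^{\bigO(1)}$, even on edgeless graphs with $k=2$, $q=0$, and $\delta=1/3$.
\end{theorem}

\paragraph*{Related Work}
Grohe and Tur\'an~\cite{GT} and Adler and Adler~\cite{AA} bounded the VC dimension of definable concept classes. Learning algorithms were given for $\FO$ on structures of small degree~\cite{GR} and for one-dimensional $\MSO$ concepts on strings and trees~\cite{GLR,GrR}. The results closest to ours are those of~\cite{BGRi,BGRu} discussed above. The gap between sample size and running time in agnostic learning has also been studied for geometric concepts~\cite{EGR}. The general agnostic learner of Daskalakis and Golowich~\cite{DG} uses an oracle for the minimum training error, which is hard to compute in our setting.

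Dreier, M\"ahlmann, and Toru\'nczyk~\cite{DMT} recently proved that $\FO$ model checking is fixed-parameter tractable on monadically dependent graph classes. Theorem~\ref{thm:fo} uses their algorithm as a black box. Their work builds on the almost linear neighborhood complexity~\cite{DMMPT} and the almost bounded merge-width~\cite{DMPT} of these classes. Our Lemma~\ref{lem:types} is a version of the former for arbitrary formulas and structures, and the construction in~\cite{DMPT} also proceeds by repeated halving. The reduction to nowhere dense graphs by sampling follows~\cite{DEMMPT,DMMPT}. We combine it with majority votes as in~\cite{MY,EK,BKS} and with the isolation technique of~\cite{VV}.

Grobler et al.~\cite{GJOSV} showed that definable set systems have bounded hereditary discrepancy on classes of bounded expansion, and they conjectured a subpolynomial bound for nowhere dense classes. Our structure theorem gives such a bound for all monadically dependent classes (Corollary~\ref{cor:disc}).

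The learner uses several known techniques: covers built from unlabeled samples~\cite{HKLM}, convex relaxations for improper learning~\cite{KKMS,HKS}, multiplicative weight updates~\cite{KW}, and online-to-batch conversion~\cite{CCG}.

\section{Preliminaries}

We write $[r]\deff\{1,\dots,r\}$, and we identify sets with their indicator functions.

\subsection{Logic and Types}

Structures are finite and relational and have at least two elements. A \emph{label} is an additional unary relation, and a \emph{labeled expansion} of a structure is an expansion by labels. A \emph{formula} is an $\Lg$-formula that may use labels. We build new formulas only by Boolean connectives and first-order quantification. Hence, Theorem~\ref{thm:main} holds for every logic that is closed under these operations.

Let $\psi(\bar x;\bar y)$ be a formula with $k$ instance variables and $\ell$ parameter variables, and let $U\subseteq V$. Tuples $\bar v,\bar v'\in V^k$ have \emph{the same $\psi$-type over $U$}, written $\bar v\equiv_U\bar v'$, if
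\[
  A\models\psi(\bar v;\bar w)\iff A\models\psi(\bar v';\bar w)\qquad\text{for all }\bar w\in U^\ell .
\]
For $\ell=0$, this says that $\psi$ has the same truth value on both tuples. The relation $\equiv_U$ is definable using a label for $U$.

\subsection{VC Dimension and Concentration}

A family $\mathcal F$ of sets \emph{shatters} $X$ if every subset of $X$ has the form $X\cap F$ with $F\in\mathcal F$. Its \emph{VC dimension} is the largest size of a shattered set. If the VC dimension is at most $d$, then the symmetric differences of members of $\mathcal F$ form a family of VC dimension $\bigO(d)$, and the dual family has VC dimension less than $2^{d+1}$. In the next three lemmas, all constants are absolute, $d\ge1$, and all ground sets are finite.

\begin{lemma}[\cite{Tal}; see also \cite{SB}]\label{lem:vc}
There is a constant $c$ such that the following holds for every family of VC dimension at most $d$ and every distribution. With probability at least $1-\delta$, in a sample of at least $c(d+\ln(1/\delta))/\epsilon^2$ points, the relative frequency of every member differs from its probability by at most $\epsilon$.
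\end{lemma}

\begin{lemma}[\cite{HWLW}]\label{lem:teach}
In every nonempty family of VC dimension at most $d$, some member is distinguished from all other members by its values on a set of $\bigO(d^2)$ points.
\end{lemma}

\begin{lemma}[Freedman's inequality \cite{Fre}]\label{lem:freedman}
Let $Y_1,\dots,Y_m$ be adapted to a filtration, and let $\Ex_t$ denote expectation conditioned on the history before step $t$. If $|Y_t|\le b$ and $\Ex_tY_t^2\le v$ for all $t$, then, with probability at least $1-\delta$,
\[
  \Bigl|\sum_{t}(Y_t-\Ex_tY_t)\Bigr|=\bigO\Bigl(\sqrt{mv\ln(2/\delta)}+b\ln(2/\delta)\Bigr).
\]
\end{lemma}

\subsection{Monadic Dependence}

A class $\CC$ of structures over a common vocabulary is \emph{monadically $\Lg$-dependent} if, for every formula $\psi(\bar x;\bar y)$, the VC dimension of its concepts is bounded on the labeled expansions of structures in $\CC$. For $\FO$, this is the usual notion of monadic dependence~\cite{BS}. Classes of bounded clique-width are monadically $\MSO$-dependent by~\cite[Theorem~17]{GT}, because adding a fixed number of labels keeps the clique-width bounded.

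In Sections~\ref{sec:one}--\ref{sec:learn}, we fix such a class $\CC$, and $A$ is a labeled expansion of one of its members. For $N\ge2$, we write $N^{a+o(1)}$ for a quantity that is $\bigO(N^{a+\gamma})$ for every $\gamma>0$, with a constant that depends only on $\gamma$, the class, and the formula at hand. None of our algorithms depends on $\CC$ or $\gamma$. Since every single structure forms a monadically dependent class, the algorithms are correct on all structures.

\begin{lemma}[\cite{AA,EGK}]\label{lem:nd}
Let $\mathcal G$ be a graph class closed under subgraphs on which every $\FO$ formula has bounded VC dimension. Then $\mathcal G$ is nowhere dense. Consequently, for $G\in\mathcal G$ and a set $U$ of at most $N$ vertices, the vertices of $G$ have at most $N^{1+o(1)}$ distinct neighborhoods in $U$.
\end{lemma}

\subsection{Model of Computation}\label{sec:model}

We fix a linear order on $V$, which formulas cannot use. An algorithm maintains auxiliary labels, initially empty, and it has two operations on the structure.
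\begin{description}
\item[Update:] Add one element to a label, or remove one element from it.
\item[Query:] For a formula $\chi(\bar z)$, obtain the lexicographically first tuple that satisfies $\chi$, or the answer that there is none.
\end{description}
Individual elements are passed to a query through singleton labels. For a fixed class and a fixed input formula, our algorithms use only finitely many labels and query formulas. The \emph{cost} counts updates, queries, drawn examples, and steps of a randomized random-access machine. In Section~\ref{sec:decomp}, randomness affects only the cost, and the output always has the stated properties.

\section{Counting Types in Dimension One}\label{sec:one}

Apart from the bound on $d$, the following lemma is our only use of monadic dependence.

\begin{lemma}\label{lem:types}
Let $\psi(x;\bar y)$ be a formula with one instance variable, and let $U\subseteq V$ with $|U|\le N$. Then $\equiv_U$ has at most $N^{1+o(1)}$ classes. The same bound holds for the common refinement of these relations for finitely many formulas.
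\end{lemma}

\begin{proof}
We may assume $|U|\ge2$ and $\ell\ge1$. The second statement follows from the first by combining formulas $\psi_1,\dots,\psi_e$ into $\bigvee_i(z_0=z_i\land\psi_i)$, with new parameter variables $z_0,\dots,z_e$.

It suffices to bound the size of a set $B\subseteq V\setminus U$ of pairwise inequivalent elements. We view $b\in B$ as the function $U^\ell\to\{0,1\}$ given by $\psi(b;\cdot)$. This family of functions has bounded VC dimension. Our plan is to define an injection from a large part of $B$ into a fixed power of $U$.

Call a member of $B$ \emph{simple} if its values on some $t$ points distinguish it from all other members, where $t$ is a sufficiently large constant. Fix $b\in B$ and a distribution $\mu$ on $U^\ell$. By Lemma~\ref{lem:vc}, there is a set $X$ of constant size such that every $b'\in B$ that agrees with $b$ on $X$ differs from $b$ with $\mu$-probability at most $1/4$. By Lemma~\ref{lem:teach}, one of these $b'$ is distinguished from the others by constantly many further points, so it is simple. Since $\mu$ was arbitrary, the minimax theorem gives a distribution on simple members under which, at each point $\bar w$, a random member differs from $b$ with probability at most $1/4$. The sets $\{b'\mid b'(\bar w)\ne b(\bar w)\}$ are members of the dual family or their complements, so they form a family of bounded VC dimension. Applying Lemma~\ref{lem:vc} to it shows that $b$ is the pointwise majority of a list of $t'$ simple members, for a constant $t'$.

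Thus, $b$ is described by $t'$ lists of $t$ points and by $tt'$ bits that give the values at these points. We fix the bits so that a constant fraction $B_1$ of $B$ has a description with them. Let $D\deff tt'\ell$. We call $\bar c\in U^D$ a \emph{code} of $b\in B$ if each of its $t'$ lists, with the fixed bits, is matched by exactly one member of $B$, and $b$ is the majority of these members. This is expressed by one of finitely many formulas with labels for $B$ and $U$. Every element of $B_1$ has a code, and different elements have no code in common.

Next, we make the codes unique. Independently for each $i\in[D]$, choose $j_i\in[\lceil\log_2N\rceil+1]$ uniformly, and put each element of $U$ into a set $U_i$ independently with probability $2^{-j_i}$. A fixed nonempty set $Y\subseteq U$ meets $U_i$ in exactly one element with probability $\Omega(1/\log N)$, as one sees by considering $j_i=\lceil\log_2|Y|\rceil+1$. For $b\in B_1$, apply this to the set of first entries of its codes, then to the set of second entries of the codes with the selected first entry, and so on. With probability $\Omega(1/\log^DN)$, exactly one code of $b$ lies in $U_1\times\dots\times U_D$. Hence, for some choice of the $U_i$, this holds for all $b$ in a set $B_2$ of size $\Omega(|B|/\log^DN)$. Mapping $b$ to this code gives an injection $f\colon B_2\to U^D$, which is definable with labels.

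Let $G$ be the bipartite graph that joins each $b\in B_2$ to the entries of $f(b)$. Every subgraph of $G$ is definable with $D+1$ further labels. One marks its vertices, and the $i$th of the others marks those $b$ that keep the edge to the $i$th entry of $f(b)$. Let $\mathcal G$ be the class of all subgraphs of all graphs $G$ that arise in this way. An $\FO$ formula on $\mathcal G$ translates to one of finitely many formulas on labeled expansions of $\CC$, so it has bounded VC dimension. By Lemma~\ref{lem:nd}, the elements of $B_2$ have at most $N^{1+o(1)}$ neighborhoods in $G$. As $f$ is injective, at most $D^D$ elements share a neighborhood. Therefore, $|B|\le N^{1+o(1)}$.
\end{proof}

\section{Decomposing Concepts in Higher Dimensions}\label{sec:decomp}

We now turn to the structure theorem. For maps $\alpha_1,\dots,\alpha_s\colon V^k\to[R]$, we call the $sR$ fibers $\alpha_i^{-1}(j)$ their \emph{blocks}. Blocks are indexed by the pairs $(i,j)$ and may be empty. Every tuple lies in exactly $s$ blocks.

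\begin{theorem}\label{thm:blocks}
Let $\psi(\bar x;\bar y)$ be a formula with $k,\ell\ge1$. Given $U\subseteq V$ with $|U|\le N$, one can compute, at expected cost $N^{1+o(1)}$, a representation of maps $\alpha_1,\dots,\alpha_s\colon V^k\to[R]$ with $1\le s\le N^{o(1)}$ and $R\le N^{\bigO(1)}$ such that the following holds.
\begin{enumerate}
\item For every $\bar w\in U^\ell$, the set $\{\bar v\in V^k\mid A\models\psi(\bar v;\bar w)\}$ is a disjoint union of blocks, at most one of each map.
\item The values $\alpha_1(\bar v),\dots,\alpha_s(\bar v)$ depend only on the $\psi$-type of $\bar v$ over $U$. They can be computed with $\bigO(1)$ updates and queries and $N^{o(1)}$ further steps.
\end{enumerate}
\end{theorem}

There are two ingredients. The first one replaces $V$ by a small set.

\begin{lemma}\label{lem:rep}
Let $\psi(\bar x;\bar y)$ be a formula with $k\ge1$ instance variables, and let $P$ be a label or all of $V$. Given $U\subseteq V$ with $|U|\le N$, one can compute, at cost $N^{1+o(1)}$, a set $W\subseteq P$ of size at most $N^{1+o(1)}$ such that every tuple in $P^k$ has the same $\psi$-type over $U$ as some tuple in $W^k$.
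\end{lemma}

The second one is a normal form on such a set. An \emph{equation} on $W^r$ is a condition $f(z_a)=f'(z_b)$, where $a,b\in[r]$ and $f,f'\colon W\to\{0,\dots,|W|\}$ are arbitrary functions, given by tables. A \emph{cell} is the solution set of at most $r^3$ equations.

\begin{lemma}\label{lem:cells}
Let $\psi(z_1,\dots,z_r)$ be a formula. Given a nonempty set $W\subseteq V$ with $|W|\le N$, one can compute, at expected cost $N^{1+o(1)}$, a partition of $W^r$ into at most $N^{o(1)}$ possibly empty cells on each of which $\psi$ is constant, together with these truth values.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
Compute $W$ by Lemma~\ref{lem:rep} with $P=V$, and add $U$ to it. We keep labels for $U$ and $W$. For $\bar v\in V^k$, let $\rho(\bar v)$ be the first tuple in $W^k$ with $\rho(\bar v)\equiv_U\bar v$. It is found by one query and depends only on the type of $\bar v$.

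Apply Lemma~\ref{lem:cells} to $W$ and $\psi$, with $r=k+\ell$. For each cell $C$, we define one map $\alpha$. If $\rho(\bar v)$ violates an equation of $C$ that involves only instance variables, we let $\alpha(\bar v)\deff\bot$. Otherwise, consider the equations of $C$ between an instance variable and a parameter variable, and let $\alpha(\bar v)$ be the list of the values of their instance sides at $\rho(\bar v)$. There are at most $R\deff(|W|+1)^{r^3}+1$ possible values. For fixed $\bar w\in U^\ell$, the set $\{\bar v\mid(\rho(\bar v),\bar w)\in C\}$ is empty or a block of $\alpha$. Taken over the cells on which $\psi$ is true, these sets partition the set defined by $\psi(\cdot;\bar w)$.
\end{proof}

Before proving the two lemmas, we record the consequence for discrepancy.

\begin{corollary}\label{cor:disc}
For every formula and every set $X\subseteq V^k$ of at most $N$ tuples, there is a map $\chi\colon X\to\{-1,1\}$ with $\bigl|\sum_{\bar v\in X}\chi(\bar v)h_{\bar w}(\bar v)\bigr|\le N^{o(1)}$ for all $\bar w\in V^\ell$.
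\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:rep} to the entries of $X$, with instance and parameter variables exchanged. This gives a set $U$ of size at most $N^{1+o(1)}$ such that every concept agrees on $X$ with a concept whose parameters are in $U$. Apply Theorem~\ref{thm:blocks} to $U$. Since each tuple lies in $s$ blocks, the Beck--Fiala theorem~\cite{BF} gives a map $\chi$ whose sum over the part of $X$ in any block has absolute value less than $2s$. For a concept, the absolute value is then less than $2s^2$.
\end{proof}

\subsection{Contracting a Set}

Both lemmas are proved by induction on the number of variables. For the induction step, we map a set onto a smaller set. Applying this map to one entry of a tuple changes the type only if some other entry is one of few definable functions of that entry. In that case, a variable can be eliminated.

\begin{lemma}\label{lem:contract}
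For every formula $\psi(x_1,\dots,x_r;\bar y)$ with $r\ge2$, there is a formula $\xi(x,x')$ with the following property. Given $U\subseteq V$, a nonempty set $W\subseteq V$ with $|W|\le N$, a linear order on $W$, and $p\in(0,1]$, one can compute a map $\pi\colon W\to W$ and partial functions $g_1,\dots,g_M$ on $W$, where $M=\bigO\bigl((\log N/p)^{r^2}\bigr)$, such that:
\begin{enumerate}
\item[(a)] $\pi(u)\le u$ for all $u\in W$, and $|\pi(W)|\le(|U|+p|W|+2)^{1+o(1)}$. If $p|W|<1/2$, then $\pi$ is constant.
\item[(b)] Each $g_i$ is defined by $\xi$ for a choice of labels contained in $U\cup W$, which is computed as well.
\item[(c)] If $\bar v\in W^r$ and replacing the entry $v_a$ by $\pi(v_a)$ changes the $\psi$-type of $\bar v$ over $U$, then $v_b=g_i(v_a)$ for some $b\ne a$ and some $i\in[M]$.
\end{enumerate}
The expected cost is $\bigO(M(N+|U|)\log N)$.
\end{lemma}

\begin{proof}
For $u,u'\in W$, let $H(u,u')$ be the set of all $\bar c\in W^{r-1}$ for which there is a position such that inserting $u$ and inserting $u'$ into $\bar c$ at that position give tuples of different types over $U$.

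Put each element of $W$ into a set $S$ independently with probability $p$. Write $u\sim u'$ if $H(u,u')\cap S^{r-1}=\emptyset$. This is an equivalence relation, and we let $\pi(u)$ be the least element of the class of $u$. Consider the $r$ formulas obtained from $\psi$ by keeping one instance variable and turning the others into parameter variables. Elements that have the same type over $U\cup S$ for all of them are $\sim$-equivalent. Moreover, $\sim$ has a single class if $S=\emptyset$. Hence, by Lemma~\ref{lem:types}, property~(a) holds whenever $|S|\le2p|W|$. This happens with probability at least $1/2$.

Let $\nu\deff\lceil p^{1-r}\ln(8N^2)\rceil$. If $H(u,u')$ contains $\nu$ tuples with pairwise disjoint sets of entries, then $\Pr(u\sim u')\le(1-p^{r-1})^\nu\le1/(8N^2)$. So, with probability at least $7/8$, none of the sets $H_u\deff H(u,\pi(u))$ contains $\nu$ such tuples. Assume this. Taking the entries of a maximal disjoint family, we obtain, for each $u$, a set $Z_u$ of at most $t\deff r\nu$ elements that contains an entry of every tuple in $H_u$.

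We do not know how to define the sets $Z_u$, so we replace them by random definable functions. For $S',T\subseteq W$, let $g_{S',T}(u)\deff z$ if $H_u\cap(S')^{r-1}$ is nonempty and $z$ is the only element of $T$ that occurs in all of its tuples. Otherwise, $g_{S',T}(u)$ is undefined. Since $\pi(u)$ is the unique element of $\pi(W)$ equivalent to $u$, these functions are defined by one formula $\xi$ with labels for $U,W,S,\pi(W),S'$, and $T$.

Choose $S'$ and $T$ by independent sampling with probabilities $1/(2t)$ and $1/2$. Fix $u\in W$ and $\bar c\in H_u$. For a tuple $\bar e$, let $Z(\bar e)$ be the set of its entries that lie in $Z_u$. Choose $\bar e\in H_u$ such that $Z(\bar e)$ is inclusion-minimal subject to $Z(\bar e)\subseteq Z(\bar c)$, and choose $z\in Z(\bar e)$. With probability at least
\[
  (2t)^{1-r}\cdot\Bigl(1-\frac1{2t}\Bigr)^t\cdot2^{1-r}\ \ge\ \tfrac12(4t)^{1-r},
\]
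all entries of $\bar e$ lie in $S'$, no other element of $Z_u$ lies in $S'$, and $z$ is the only element of $T$ that occurs in $\bar e$. In this case, every $\bar e'\in H_u\cap(S')^{r-1}$ has $Z(\bar e')\subseteq Z(\bar e)$. By minimality, equality holds, so $z$ occurs in $\bar e'$. As $\bar e$ is one of these tuples, we get $g_{S',T}(u)=z$, which is an entry of $\bar c$.

We take $M\deff\lceil2(4t)^{r-1}\ln(8N^r)\rceil$ independent functions of this kind. There are at most $N^r$ pairs $(u,\bar c)$. Thus, with probability at least $7/8$, for every $u$, every tuple in $H_u$ has an entry in $\{g_1(u),\dots,g_M(u)\}$. This is property~(c).

To compute $\pi$, scan $W$ in order and maintain a label for the class minima found so far. This takes one query per element, and so does each $g_i$. Property~(c) is verified with $\bigO(M)$ updates and one query per element. We repeat the construction until $|S|\le2p|W|$ and (c) hold. Each attempt succeeds with probability at least $1/4$.
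\end{proof}

For distinct $a,b\in[r]$, let
\[
  \psi_{a,b}\deff\exists x_b\,\bigl(\xi(x_a,x_b)\land\psi\bigr),
\]
where the labels introduced for $\xi$ are new. This formula has $r-1$ instance variables and depends only on $\psi$, $a$, and $b$. With the labels of $g_i$, it evaluates $\psi$ after inserting $g_i(x_a)$ at position $b$.

\subsection{Computing Representatives}

Let $\psi$ have $r$ instance variables. A sequence $\bar v_1,\dots,\bar v_t$ in $V^r$, with $\bar v_i=(v_{i,1},\dots,v_{i,r})$, is \emph{fresh} for $\psi$ and $U$ if, for every $i$, no tuple in
\[
  \Pi_i\deff\prod_{a=1}^r\{v_{j,a}\mid j<i\}
\]
has the same $\psi$-type over $U$ as $\bar v_i$.

\begin{lemma}\label{lem:fresh}
If $|U|\le N$, then every fresh sequence has length $t\le N^{1+o(1)}$.
\end{lemma}

\begin{proof}
We use induction on $r$, for all formulas simultaneously. For $r=1$, this is Lemma~\ref{lem:types}. Let $r\ge2$, and fix a small $\beta>0$. Let $W$ be the set of all entries of the sequence, so $|W|\le rt$. For each $a\in[r]$, order $W$ by first occurrence at position $a$, with the elements that never occur there at the end. Apply Lemma~\ref{lem:contract} with this order, with the size bound $rt$, and with $p=t^{-\beta}$. We obtain a map $\pi_a$ and a list of $M=\bigO(t^{\beta(r^2+1)})$ functions.

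Since $\pi_a(v_{i,a})\le v_{i,a}$, the element $\pi_a(v_{i,a})$ first occurs at position $a$ at an index $j\le i$. Call $i$ \emph{exceptional} if $j=i$ for some $a$. The number of exceptional indices is at most
\[
  \sum_a|\pi_a(W)|=\bigO\bigl((N+t^{1-\beta})^{1+\beta}\bigr)=\bigO\bigl(N^{1+\beta}+t^{1-\beta^2}\bigr).
\]
If at least half of the indices are exceptional, then $t=\bigO(N^{1+\beta})$. So assume otherwise.

For a nonexceptional index $i$, replace $v_{i,a}$ by $\pi_a(v_{i,a})$ for $a=1,\dots,r$ in turn. The final tuple lies in $\Pi_i$, so the type changes at some step. Let $\bar u_i$ be the tuple just before the first change. Then $\bar u_i\equiv_U\bar v_i$ and $\bar u_i\in\Pi_{i+1}$. By Lemma~\ref{lem:contract}(c), we have $u_{i,b}=g(u_{i,a})$ for some $a\ne b$ and some $g$ in the list of $\pi_a$. There is a set $I$ of at least $t/(2r^2M)$ indices that share $a$, $b$, and $g$.

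Delete position $b$ from the tuples $\bar u_i$ with $i\in I$. We claim that the resulting sequence is fresh for $\psi_{a,b}$ with the labels of $g$. Otherwise, for some $i\in I$, the shortened $\bar u_i$ has the same type as a tuple $\bar z$ assembled, position by position, from earlier shortened tuples. We have $z_a=u_{j,a}$ for some $j\in I$ with $j<i$, so $g(z_a)=u_{j,b}$. Inserting this element into $\bar z$ at position $b$ gives a tuple in $\Pi_i$ with the same $\psi$-type as $\bar u_i$, and hence as $\bar v_i$. This is a contradiction.

By induction, $|I|=\bigO(N^{1+\beta})$, and thus $t^{1-\beta(r^2+1)}=\bigO(N^{1+\beta})$. Since $\beta$ can be arbitrarily small, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
Start with $W=\emptyset$. As long as a query finds a tuple in $P^k$ whose type over $U$ does not occur in $W^k$, add its entries to $W$. The tuples found form a fresh sequence, so there are at most $N^{1+o(1)}$ rounds.
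\end{proof}

\subsection{Computing the Cells}

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
We use induction on $r$. For $r=1$, we evaluate $\psi$ on every element of $W$ and obtain two cells. Let $r\ge2$, and regard all variables as instance variables.

We first contract $W$ to a single element. Let $W_0\deff W$. As long as $|W_j|\ge2$, apply Lemma~\ref{lem:contract} to $W_j$ with $U=\emptyset$ and $p=1/2,1/4,\dots$, until it returns a map $\pi_j$ with $|\pi_j(W_j)|\le|W_j|/2$. Let $\Gamma_j$ be the accompanying list of functions, and let $W_{j+1}\deff\pi_j(W_j)$. For fixed $\beta\in(0,1)$, property~(a) shows that every $p\le|W_j|^{-\beta}$ succeeds once $|W_j|$ exceeds a constant. Below this constant, every $p<1/(2|W_j|)$ succeeds. Hence, $1/p$ and $|\Gamma_j|$ are at most $N^{o(1)}$. The process ends with $W_J=\{w\}$ for some $J\le\log_2N$.

Let $\pi^j\deff\pi_{j-1}\circ\dots\circ\pi_0\colon W\to W_j$, where $\pi^0$ is the identity. We number the elements $u\in W$ from $0$ to $|W|-1$ in the lexicographic order of $(\pi^J(u),\dots,\pi^0(u))$, and we identify them with their numbers. Then every fiber of every $\pi^j$ is an interval.

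A tuple $\bar z\in W^r$ is moved to $(w,\dots,w)$ in steps $(j,a)$ with $0\le j<J$ and $a\in[r]$, taken in lexicographic order. Step $(j,a)$ applies $\pi_j$ to entry $a$. The tuple $\bar z^{j,a}$ just before this step lies in $W_j^r$. Its $b$th entry is $\pi^{j+1}(z_b)$ for $b<a$ and $\pi^j(z_b)$ for $b\ge a$. A \emph{link} is a quadruple $(j,a,b,g)$ with $b\ne a$ and $g\in\Gamma_j$. The tuple $\bar z$ \emph{satisfies} this link if $z^{j,a}_b=g(z^{j,a}_a)$. There are $K\le N^{o(1)}$ links, and we order them linearly in accordance with the order of the steps. For a link $\omega$, let $E_\omega$ be the set of tuples whose first satisfied link is $\omega$. Let $E_\infty$ be the set of tuples that satisfy no link. These sets partition $W^r$.

By Lemma~\ref{lem:contract}(c), a step preserves the truth value of $\psi$ unless one of its links is satisfied. Hence, on $E_\infty$, the formula has the same value as on $(w,\dots,w)$. For $\omega=(j,a,b,g)$ and $\bar z\in E_\omega$, we obtain, with the labels of $g$,
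\begin{equation}\label{eq:link}
  \psi(\bar z)\iff\psi(\bar z^{j,a})\iff\psi_{a,b}(\bar z^{j,a}\text{ without entry }b).
\end{equation}
Recursively compute the cells of $W^{r-1}$ for $\psi_{a,b}$ with these labels. Each entry of $\bar z^{j,a}$ is a function of the corresponding entry of $\bar z$. Thus, the preimages of these cells form a partition $\mathcal P_\omega$ of $W^r$ into sets described by at most $(r-1)^3$ equations each. By~\eqref{eq:link}, the formula $\psi$ has a known constant value on the intersection of $E_\omega$ with any member of $\mathcal P_\omega$. We let $\mathcal P_\infty\deff\{W^r\}$.

It remains to describe each $E_\omega$, including $E_\infty$, by equations. For a link with positions $(a,b)$ and a fixed value of $z_a$, the values of $z_b$ that satisfy the link form a possibly empty interval. Grouping the links by their positions, we get
\[
  E_\omega=\{\bar z\mid z_b\in X_{a,b}(z_a)\text{ for all }a\ne b\},
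\]
where each set $X_{a,b}(u)$ is an interval from which at most $K$ intervals have been removed. So it is a disjoint union of at most $K+1$ intervals. A \emph{dyadic interval} has the form $\{v\mid\lfloor v/2^e\rfloor=i\}$, and every interval is a disjoint union of dyadic intervals, at most two of each length. We split $X_{a,b}(u)$ in this way and number its at most $2(K+1)$ pieces of each length. For fixed $e$ and $i$, the condition that $z_b$ lies in the $i$th piece of length $2^e$ of $X_{a,b}(z_a)$ is an equation
\[
  \lfloor z_b/2^e\rfloor=f(z_a),
\]
where $f(u)\deff|W|$ if there is no such piece. Choosing $e$ and $i$ for every pair $(a,b)$ partitions $E_\omega$ into $\bigO((K+1)\log N)^{r(r-1)}$ sets described by $r(r-1)$ equations each.

The required cells are the intersections of these sets with the members of $\mathcal P_\omega$. There are at most $N^{o(1)}$ of them, and each has at most $r(r-1)+(r-1)^3\le r^3$ equations. We make $K$ recursive calls, and each table is computed in $N^{1+o(1)}$ steps. Calls at the same recursion depth can reuse their labels. Hence, the expected cost is $N^{1+o(1)}$, and only finitely many labels and formulas occur.
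\end{proof}

\section{PAC Learning in Almost Linear Time}\label{sec:learn}

We solve the following problem, in which $1/\epsilon$ and $1/\delta$ are not part of the parameter.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textsc{$\Lg$-Improper-PAC-Learn}\\[0.4em]
\textbf{Instance}: structure $A$, formula $\phi(\bar x;\bar y)$ with $k,\ell\ge1$, numbers $\epsilon,\delta\in(0,1/2]$, independent examples from a distribution $\D$ on $V^k\times\{0,1\}$\\
\textbf{Parameter}: $|\phi|$\\
\textbf{Problem}: Compute a representation of a function $h\colon V^k\to\{0,1\}$ that satisfies $\err(h)\le\opt+\epsilon$ with probability at least $1-\delta$.
\end{minipage}}
\end{center}

In~\cite{BGRu}, the learner competes with all formulas of quantifier rank at most $q$ with $\ell$ parameters. This is a special case. Up to equivalence, there are finitely many such formulas $\phi_1,\dots,\phi_t$. Add parameter variables $z_0,\dots,z_t$, and let $\phi$ express $\phi_i$ for the least $i\ge1$ with $z_i=z_0$, and $\phi_1$ if there is none. The concepts of $\phi$ are exactly those of $\phi_1,\dots,\phi_t$ together.

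We first derive the two applications from Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:mso}]
The vertices of the graph are the leaves of its $c$-expression, and we order them from left to right. Every query, including the choice of the first tuple, translates to an $\MSO$ formula on the expression tree with labeled leaves~\cite{CE}. For a fixed $\MSO$ formula with free individual variables, Amarilli, Bourhis, and Mengel~\cite{ABM} give a data structure on trees that is built in linear time, supports relabeling a node in logarithmic time, and enumerates the satisfying tuples with constant delay. We build it for each of the finitely many query formulas when that formula is first used. The expected time is then $\bigO(n+m^{1+\gamma/2}\log n)$. If $\log n\le m^{\gamma/2}$, the second term is at most $m^{1+\gamma}$. Otherwise, it is polylogarithmic in $n$. The classification time follows from item~2 of Theorem~\ref{thm:main}.
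\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fo}]
By~\cite{DMT}, a fixed $\FO$ sentence can be evaluated in time $n^{3+o(1)}$ on every monadically dependent class of graphs or, more generally, of binary structures. This includes the labeled expansions of our class. A query is answered by $\bigO(\log n)$ such evaluations, using binary search with additional labels.
\end{proof}

We now prove Theorem~\ref{thm:main}. We achieve an error of $\opt+\bigO(\epsilon)$ with probability $1-\bigO(\delta)$. All constants in error bounds and probabilities are absolute, so the theorem follows by rescaling $\epsilon$ and $\delta$.

The algorithm finds the VC dimension $d$ by asking, for $j=1,2,\dots$, whether some $j$ tuples are shattered. If $d=0$, it returns the only concept. Otherwise, we increase $m$ by a sufficiently large absolute factor and draw five independent samples $S_1,\dots,S_5$ of $m$ examples each. For $U\subseteq V$, let $\Hyp_U\deff\{h_{\bar w}\mid\bar w\in U^\ell\}$.

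\subsection{Computing a Coarse Cover}

Apply Lemma~\ref{lem:rep} to the entries of the tuples in $S_1$, with the instance and parameter variables of $\phi$ exchanged. This gives a set $U$ of size at most $m^{1+o(1)}$ such that every concept agrees on $S_1$ with a concept in $\Hyp_U$. Then apply Theorem~\ref{thm:blocks} to $U$ and the formula
\[
  \psi(\bar x;\bar y,\bar y')\deff\phi(\bar x;\bar y)\land\neg\phi(\bar x;\bar y').
\]
We obtain $s$ maps with range $[R]$. For all $h,h'\in\Hyp_U$, both $h\setminus h'$ and $h'\setminus h$ are disjoint unions of at most $s$ blocks. Hence,
\begin{equation}\label{eq:diff}
  h-h'=\pm B_1\pm\dots\pm B_j\quad\text{for pairwise disjoint blocks $B_1,\dots,B_j$ with }j\le2s .
\end{equation}
Let
\[
  L\deff\ln(2sR+1)+\ell\ln|U|\qquad\text{and}\qquad\theta\deff\max\Bigl\{\epsilon,\frac1{s^2L}\Bigr\}.
\]
Then $L\ge1$, and $s$, $L$, and $1/\theta$ are at most $m^{o(1)}$.

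\begin{lemma}\label{lem:cover}
At cost $m^{1+o(1)}$, one can compute a list $\Hyp_0$ of at most $\min\{e^L,m^{o(1)}\}$ concepts from $\Hyp_U$ such that, with probability at least $1-\delta$, there are $h_0\in\Hyp_0$ and $h_1\in\Hyp_U$ with
\[
  \err(h_1)\le\opt+\epsilon\qquad\text{and}\qquad\Pr_\D(h_0\ne h_1)\le2\theta .
\]
\end{lemma}

\begin{proof}
From every block that contains at least $\theta m/(2s)$ examples of $S_1$, select one of them. At most $2s^2/\theta$ examples are selected. If two concepts in $\Hyp_U$ agree on the selected examples, then none of these blocks occurs in~\eqref{eq:diff}, so the concepts differ on at most $\theta m$ examples of $S_1$.

Apply Lemma~\ref{lem:rep} to the entries of the selected examples, again with the variables of $\phi$ exchanged, and with $P=U$. This gives a set $U_0\subseteq U$ of size at most $m^{o(1)}$. We let $\Hyp_0\deff\Hyp_{U_0}$, listed by its $|U_0|^\ell$ parameter tuples.

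Let $h^*$ be an optimal concept. Choose $h_1\in\Hyp_U$ that agrees with $h^*$ on $S_1$, and choose $h_0\in\Hyp_0$ that agrees with $h_1$ on the selected examples. Apply Lemma~\ref{lem:vc} to $S_1$ and the symmetric differences of all pairs of concepts. With probability at least $1-\delta$, we get $\Pr_\D(h_1\ne h^*)\le\epsilon$ and $\Pr_\D(h_0\ne h_1)\le\theta+\epsilon\le2\theta$.
\end{proof}

We assume that this event occurs, and we fix $h_0$ and $h_1$. They are independent of $S_2,\dots,S_5$. If $\theta=\epsilon$, then $\err(h_0)\le\opt+3\epsilon$. In this case, we return a concept in $\Hyp_0$ with the least training error on $S_2$. This costs $m^{1+o(1)}$ and is correct by Lemma~\ref{lem:vc}. From now on, we may therefore assume
\begin{equation}\label{eq:regime}
  \theta=\frac1{s^2L}>\epsilon .
\end{equation}

\subsection{Learning a Correction}

Call a block \emph{light} if it contains at most $4\theta m$ examples of $S_2$. By Chernoff bounds, a block of probability at most $2\theta$ fails to be light with probability $e^{-\Omega(\theta m)}$, and a block of probability more than $8\theta$ is light with probability $e^{-\Omega(\theta m)}$. There are at most $e^L$ blocks. By~\eqref{eq:regime}, we have $1/\epsilon\ge L$, so $\theta m\ge\epsilon m$ is at least a large multiple of $L+\ln(1/\delta)$. Thus, with probability at least $1-\delta$, neither event occurs for any block. We assume this as well.

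Let $\mathcal F$ consist of the zero function and the functions $B$ and $-B$ for all light blocks $B$. We treat $\mathcal F$ as an indexed family, so its size is known, and $|\mathcal F|\le e^L$. A \emph{correction} is a function
\[
  g=2s\sum_{f\in\mathcal F}\mu(f)f
\]
for a probability distribution $\mu$ on $\mathcal F$. By Jensen's inequality, every correction satisfies
\begin{equation}\label{eq:small}
  |g|\le2s\qquad\text{and}\qquad\Ex_\D g^2\le4s^2\cdot8\theta=\frac{32}L .
\end{equation}
The blocks in the representation~\eqref{eq:diff} of $g^*\deff h_1-h_0$ have probability at most $2\theta$, so they are light. Padding with the zero function shows that $g^*$ is a correction.

For real $z$, let $\loss(z,0)\deff\max\{z,0\}$ and $\loss(z,1)\deff\max\{1-z,0\}$. These functions are convex and $1$-Lipschitz in $z$. For a real-valued function $F$ on $V^k$, let $\risk(F)\deff\Ex_\D\loss(F(\bar v),\lambda)$. If $F$ takes values in $\{0,1\}$, then $\risk(F)=\err(F)$.

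For every $h\in\Hyp_0$, we make one pass over $S_3=((\bar v_1,\lambda_1),\dots,(\bar v_m,\lambda_m))$. Let $\eta\deff\epsilon sL$, which is at most $1$ by~\eqref{eq:regime}. We start with weights $w_1(f)\deff1$ for $f\in\mathcal F$. In round $t$, let $Z_t\deff\sum_fw_t(f)$, let $\mu_t\deff w_t/Z_t$, and let $g_t$ be the correction given by $\mu_t$. Take a subgradient $\sigma_t\in\{-1,0,1\}$ of $\loss(\cdot,\lambda_t)$ at $h(\bar v_t)+g_t(\bar v_t)$, and let
\[
  w_{t+1}(f)\deff w_t(f)\exp\bigl(-\eta\sigma_tf(\bar v_t)\bigr).
\]
The result of the pass is the correction $g^h\deff\frac1m\sum_{t=1}^mg_t$.

\begin{lemma}\label{lem:hedge}
With probability at least $1-\delta$, we have $\risk(h_0+g^{h_0})\le\err(h_1)+\bigO(\epsilon)$.
\end{lemma}

\begin{proof}
Consider the pass for $h_0$, and let $a_t\deff\sum_f\mu_t(f)f(\bar v_t)^2\in[0,1]$. Since $e^{-x}\le1-x+x^2$ for $|x|\le1$, we have
\[
  \ln\frac{Z_{t+1}}{Z_t}\le-\frac\eta{2s}\sigma_tg_t(\bar v_t)+\eta^2a_t .
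\]
Moreover, $\ln Z_1\le L$, and $\ln Z_{m+1}\ge-\eta\sum_t\sigma_tf(\bar v_t)$ for every $f\in\mathcal F$. Averaging the latter over the distribution that gives $g^*$ yields $\ln Z_{m+1}\ge-\frac\eta{2s}\sum_t\sigma_tg^*(\bar v_t)$. Together,
\[
  \sum_tY_t\le\frac{2sL}\eta=\frac2\epsilon,\qquad\text{where }
  Y_t\deff\sigma_t\bigl(g_t(\bar v_t)-g^*(\bar v_t)\bigr)-2s\eta a_t .
\]
The distribution $\mu_t$ depends only on earlier examples, so $\Ex_ta_t\le8\theta$. Using the subgradient inequality and $2s\eta\cdot8\theta=16\epsilon$, we obtain
\[
  \Ex_tY_t\ge\risk(h_0+g_t)-\err(h_1)-16\epsilon .
\]
By~\eqref{eq:regime}, \eqref{eq:small}, and $a_t^2\le a_t$, we also have $|Y_t|\le6s\le6/\epsilon$ and $\Ex_tY_t^2\le3\cdot3\cdot32/L\le288$. Lemma~\ref{lem:freedman} shows that, with probability at least $1-\delta$,
\[
  \sum_t\Ex_tY_t\le\frac2\epsilon+\bigO\Bigl(\sqrt{m\ln(2/\delta)}+\frac{\ln(2/\delta)}\epsilon\Bigr)=\bigO(\epsilon m).
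\]
Dividing by $m$ and using the convexity of the risk proves the lemma.
\end{proof}

\subsection{Selecting the Hypothesis}

It remains to choose among the functions $h+g^h$. A plain union bound over $\Hyp_0$ would cost an additional $\ln|\Hyp_0|/\epsilon^2$ examples. We avoid this because corrections have small variance.

\begin{lemma}\label{lem:select}
With probability at least $1-2\delta$, for all $h\in\Hyp_0$, the average loss of $h+g^h$ on $S_4$ differs from its risk by $\bigO(\epsilon)$.
\end{lemma}

\begin{proof}
Write $\loss(h(\bar v)+g^h(\bar v),\lambda)=\loss(h(\bar v),\lambda)+\Delta_h(\bar v,\lambda)$. The first term indicates that $h$ misclassifies the example. These events form a family of VC dimension at most $d$, so Lemma~\ref{lem:vc} handles this term for all $h$ at once. For the second term, we have $|\Delta_h|\le|g^h|$. Apply Lemma~\ref{lem:freedman} to each $\Delta_h$, with the bounds~\eqref{eq:small} and failure probability $\delta e^{-L}$. With probability at least $1-\delta$, all averages differ from their expectations by
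\[
  \bigO\left(\sqrt{\frac{L+\ln(2/\delta)}{Lm}}+\frac{s\,(L+\ln(2/\delta))}m\right).
\]
This is $\bigO(\epsilon)$, because $L\ge1$ and $sL\le1/\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F=h+g^h$ have the least average loss on $S_4$ among all $h\in\Hyp_0$. By Lemmas~\ref{lem:cover}--\ref{lem:select}, we have $\risk(F)\le\opt+\bigO(\epsilon)$ with probability $1-\bigO(\delta)$. For real $\tau$, let $F_\tau$ be the classifier that accepts $\bar v$ if and only if $F(\bar v)>\tau$. For a uniformly random $\tau\in[0,1]$, it misclassifies $(\bar v,\lambda)$ with probability at most $\loss(F(\bar v),\lambda)$. Hence, $\err(F_\tau)\le\risk(F)$ for some $\tau$. The sets $F_\tau$ form a chain, so they have VC dimension at most $1$. We sort $S_5$ by the values of $F$ and return a classifier $F_\tau$ with the least training error. By Lemma~\ref{lem:vc}, its error is $\opt+\bigO(\epsilon)$ with probability $1-\bigO(\delta)$.

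For the cost, recall that there are at most $m^{o(1)}$ passes and that every example lies in $s$ blocks. We list the blocks that are not light, and we store weights only for blocks that meet $S_3$, using a search tree. A round changes at most $2s$ weights. The coefficient of $f$ in $g^h$ is $\frac{2s}m\sum_tw_t(f)/Z_t$. It is obtained from sums of $1/Z_t$ over the intervals of rounds on which $w_t(f)$ is constant. For a block $B$ that does not meet $S_3$, the contributions of $B$ and $-B$ cancel. Thus, one pass costs $m^{1+o(1)}$ and produces a table of at most $sm$ coefficients. The evaluations on $S_4$ and $S_5$ cost $m^{1+o(1)}$ as well.

Floating-point numbers with $\bigO(\log m)$ bits suffice for these computations. Each weight has the form $e^{\eta i}$ for an integer $|i|\le m$. If we keep the summands of $Z_t$, and the values $1/Z_t$, in balanced trees, then these sums involve only additions of positive numbers. Hence, all values of $g_t$ and $g^h$ can be computed up to an additive error of $\epsilon$. This changes the subgradient inequality and the losses by $\bigO(\epsilon)$. The threshold is chosen for the rounded function. This proves item~1.

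To classify $\bar v$, we evaluate the concept $h$, compute $\alpha_1(\bar v),\dots,\alpha_s(\bar v)$, add the corresponding table entries, and compare the result with $\tau$. This proves item~2. The outcome depends only on $h(\bar v)$ and on the $\psi$-type of $\bar v$ over $U$. Both are determined by the values of the concepts in $\Hyp_U$ at $\bar v$, which proves item~3.
\end{proof}

\section{Hardness of Proper Learning}

In \textsc{MSO-PAC-Learn}, the concepts are given by all $\MSO$ formulas of quantifier rank at most $q$ with $k$ instance variables and $\ell$ parameters. The learner has to return such a formula together with a parameter tuple. The hardness result of~\cite{BGRu} for bounded clique-width concerns consistency with a prescribed formula. In the agnostic setting, hardness persists when the formula can be chosen freely.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from the $\mathsf W[1]$-complete problem of deciding whether a graph $H$ has a clique of size $\ell$. Let $e$ be the number of edges of $H$. Let $G$ be the edgeless graph on $V(H)\cup Z$, where $Z$ is a set of $e+\ell+1$ new vertices. For every edge of $H$, we take one of its orientations as a positive example. Every ordered pair of distinct vertices with an entry in $Z$ is a negative example. Let $\D$ be uniform on all these examples, let $t$ be their number, and let $\epsilon\deff1/(2t)$. With probability at least $2/3$, the learner returns a concept with the least possible number of mistakes.

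The concept that rejects every pair makes $e$ mistakes. A concept with parameters $\bar w$ is invariant under all permutations of $V(G)$ that fix the entries of $\bar w$. Suppose that it accepts a positive example $(u,v)$ and that, say, $v$ is not an entry of $\bar w$. Then it accepts $(u,z)$ for at least $e+1$ vertices $z\in Z$, so it is not optimal. Hence, an optimal concept makes at least $e-e(\bar w)$ mistakes, where $e(\bar w)$ is the number of edges of $H$ between entries of $\bar w$.

If $H$ has a clique of size $\ell$, then $\bigvee_ix_1=y_i\land\bigvee_ix_2=y_i$, with the clique as parameters, makes $e-\binom\ell2$ mistakes. In this case, the parameters of every optimal concept form a clique of size $\ell$. It therefore suffices to test the returned parameters. Both $|V(G)|$ and $1/\epsilon$ are polynomial in the size of $H$ and in $\ell$.
\end{proof}

\section{Conclusion}

On monadically dependent classes, agnostic learning from the optimal number of examples reduces to almost linearly many formula evaluations. For $\MSO$ on graphs of bounded clique-width, this gives a running time close to the size of the input. For $\FO$, it gives an efficient learner on every hereditary graph class on which the sample complexity is bounded. By Theorem~\ref{thm:hard}, such bounds are unlikely to hold for proper learners.

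We have not estimated the constants in the running times, which depend on the class and the formula. Moreover, our hypotheses use up to $m^{1+o(1)}$ parameters, whereas Theorem~\ref{thm:hard} only rules out hypotheses with the original number $\ell$. We do not know whether a learner that is polynomial in $1/\epsilon$, with a fixed exponent, can use a number of parameters that is independent of $\epsilon$.

\begin{thebibliography}{99}\small

\bibitem{AA} H.~Adler and I.~Adler. Interpreting nowhere dense graph classes as a classical notion of model theory. \emph{Eur. J. Comb.} 36, 2014.

\bibitem{ABM} A.~Amarilli, P.~Bourhis, and S.~Mengel. Enumeration on trees under relabelings. \emph{ICDT}, 2018.

\bibitem{BDT} A.~Backurs, N.~Dikkala, and C.~Tzamos. Tight hardness results for maximum weight rectangles. \emph{ICALP}, 2016.

\bibitem{BS} J.~T.~Baldwin and S.~Shelah. Second-order quantifiers and the complexity of theories. \emph{Notre Dame J. Formal Log.} 26, 1985.

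\bibitem{BKS} M.~Bays, I.~Kaplan, and P.~Simon. Density of compressible types and some consequences. arXiv:2107.05197.

\bibitem{BF} J.~Beck and T.~Fiala. ``Integer-making'' theorems. \emph{Discrete Appl. Math.} 3, 1981.

\bibitem{BGRi} S.~van Bergerem, M.~Grohe, and M.~Ritzert. On the parameterized complexity of learning first-order logic. \emph{PODS}, 2022.

\bibitem{BGRu} S.~van Bergerem, M.~Grohe, and N.~Runde. The parameterized complexity of learning monadic second-order logic. \emph{CSL}, 2025. arXiv:2309.10489.

\bibitem{BL} S.~Braunfeld and M.~C.~Laskowski. Existential characterizations of monadic NIP. arXiv:2209.05120.

\bibitem{CCG} N.~Cesa-Bianchi, A.~Conconi, and C.~Gentile. On the generalization ability of on-line learning algorithms. \emph{IEEE Trans. Inf. Theory} 50, 2004.

\bibitem{CE} B.~Courcelle and J.~Engelfriet. \emph{Graph Structure and Monadic Second-Order Logic}. Cambridge University Press, 2012.

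\bibitem{DG} C.~Daskalakis and N.~Golowich. Is efficient PAC learning possible with an oracle that responds `yes' or `no'? arXiv:2406.11667.

\bibitem{DEMMPT} J.~Dreier, I.~Eleftheriadis, N.~M\"ahlmann, R.~McCarty, M.~Pilipczuk, and S.~Toru\'nczyk. First-order model checking on monadically stable graph classes. \emph{FOCS}, 2024.

\bibitem{DMMPT} J.~Dreier, N.~M\"ahlmann, R.~McCarty, M.~Pilipczuk, and S.~Toru\'nczyk. Neighborhood complexity and radius-1 merge-width in monadically dependent graph classes. arXiv:2607.10941.

\bibitem{DMPT} J.~Dreier, N.~M\"ahlmann, M.~Pilipczuk, and S.~Toru\'nczyk. Monadically dependent graph classes have almost bounded merge-width. arXiv:2611.06804.

\bibitem{DMT} J.~Dreier, N.~M\"ahlmann, and S.~Toru\'nczyk. First-order model checking on monadically dependent graph classes. arXiv:2611.08143.

\bibitem{EGR} T.~Eden, L.~Glinskih, and S.~Raskhodnikova. Fast agnostic learners in the plane. arXiv:2510.18057.

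\bibitem{EGK} K.~Eickmeyer, A.~C.~Giannopoulou, S.~Kreutzer, O.~Kwon, M.~Pilipczuk, R.~Rabinovich, and S.~Siebertz. Neighborhood complexity and kernelization for nowhere dense classes of graphs. \emph{ICALP}, 2017.

\bibitem{EK} S.~Eshel and I.~Kaplan. On uniform definability of types over finite sets for NIP formulas. \emph{J. Math. Log.} 21, 2021.

\bibitem{Fre} D.~A.~Freedman. On tail probabilities for martingales. \emph{Ann. Probab.} 3, 1975.

\bibitem{GrR} E.~Grienenberger and M.~Ritzert. Learning definable hypotheses on trees. \emph{ICDT}, 2019.

\bibitem{GJOSV} M.~Grobler, Y.~Jiang, P.~Ossona de Mendez, S.~Siebertz, and A.~Vigny. Discrepancy and sparsity. arXiv:2105.03693.

\bibitem{GLR} M.~Grohe, C.~L\"oding, and M.~Ritzert. Learning MSO-definable hypotheses on strings. \emph{ALT}, 2017.

\bibitem{GR} M.~Grohe and M.~Ritzert. Learning first-order definable concepts over structures of small degree. \emph{LICS}, 2017.

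\bibitem{GT} M.~Grohe and G.~Tur\'an. Learnability and definability in trees and similar structures. \emph{Theory Comput. Syst.} 37, 2004.

\bibitem{HKS} E.~Hazan, S.~Kale, and S.~Shalev-Shwartz. Near-optimal algorithms for online matrix prediction. \emph{COLT}, 2012.

\bibitem{HKLM} M.~Hopkins, D.~M.~Kane, S.~Lovett, and G.~Mahajan. Realizable learning is all you need. \emph{COLT}, 2022.

\bibitem{HWLW} L.~Hu, R.~Wu, T.~Li, and L.~Wang. Quadratic upper bound for recursive teaching dimension of finite VC classes. \emph{COLT}, 2017.

\bibitem{KKMS} A.~T.~Kalai, A.~R.~Klivans, Y.~Mansour, and R.~A.~Servedio. Agnostically learning halfspaces. \emph{SIAM J. Comput.} 37, 2008.

\bibitem{KW} J.~Kivinen and M.~K.~Warmuth. Exponentiated gradient versus gradient descent for linear predictors. \emph{Inf. Comput.} 132, 1997.

\bibitem{MY} S.~Moran and A.~Yehudayoff. Sample compression schemes for VC classes. \emph{J. ACM} 63, 2016.

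\bibitem{SB} S.~Shalev-Shwartz and S.~Ben-David. \emph{Understanding Machine Learning}. Cambridge University Press, 2014.

\bibitem{Tal} M.~Talagrand. Sharper bounds for Gaussian and empirical processes. \emph{Ann. Probab.} 22, 1994.

\bibitem{VV} L.~G.~Valiant and V.~V.~Vazirani. NP is as easy as detecting unique solutions. \emph{Theor. Comput. Sci.} 47, 1986.

\end{thebibliography}

\end{document}
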